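\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Def}{\mathcal{D}ef_{SL}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Linearizing the Deformations of Asymptotically Conical Special Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} Pacini [P1] proved that the decaying special Lagrangian deformations of an asymptotically conical special Lagrangian submanifold form a smooth moduli space, and computed its dimension. We give a short proof, in which an explicit change of variables turns the special Lagrangian equation into the linear system $d\nu=0$, $d^*\nu=0$. It uses neither the Fredholm theory of weighted spaces nor a Lagrangian neighbourhood theorem.

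\section{Introduction}

Normal vector fields along a special Lagrangian (SL) submanifold $\Sigma^n$ of a Calabi-Yau (CY) manifold correspond to 1-forms $\nu$ on $\Sigma$. To first order, the deformed submanifold is SL exactly when $\nu$ is closed and coclosed.

\medskip
\textbf{Question:} Is there a change of the variable $\nu$ after which this linear condition describes the SL deformations exactly?
\medskip

Such a change of variable would show at once that the moduli space is smooth. Smoothness is due to McLean [ML] for compact $\Sigma$. For asymptotically conical (AC) submanifolds of AC CY manifolds it is the main theorem of [P1]: the SL deformations decaying at a small rate $\epsilon>0$ form, near $\Sigma$, a manifold of dimension
$$\dim H^1(\Sigma)+\dim\mathcal H^0_{\epsilon-1}-1,$$
where $\mathcal H^0_{\epsilon-1}$ consists of the harmonic functions with order of growth less than $1-\epsilon$. Marshall [M] independently treated submanifolds of $\C^n$.

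The proof in [P1] uses Melrose's calculus [Me] to show that $d\oplus d^*$ has closed range, asymptotic expansions to compute its kernel, and Jacobi field estimates to control the exponential map. The simplest later approach we know is that of [P2], set in $\C^n$ and based on Joyce's framework [J1], [J2]. It reduces the problem to a scalar equation by means of a Lagrangian neighbourhood theorem adapted to the cone, and then applies the Fredholm and change of index theorems of [LM].

Two observations make these tools unnecessary. First, the pull-back of the K\"ahler form under a deformation has an explicit primitive, so the range of $d$ never has to be studied. Second, the remaining error is a scalar function which is quadratic in $\nu$, and thus decays faster than the inverse square of the distance. On such functions the Laplacian can be inverted by the Lax-Milgram lemma. Together these give the required change of variable, formula (\ref{Phi}) below.

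Sections \ref{sSL} and \ref{sAC} fix the setting and recall the local estimates we need. Section \ref{sLap} inverts the Laplacian and counts the infinitesimal deformations. Section \ref{sDef} controls the nonlinear terms by rescaling. Section \ref{sMain} proves the theorem, for every $\epsilon\in(0,1)$. It also recovers the result of [P1] on $L^2$ deformations, without the extra curvature hypothesis made there.

\textbf{Note:} As in [P1], $n>2$ and $\Sigma$ is connected and non-compact.

\textbf{Earlier work:} The primitive mentioned above comes from the classical homotopy formula, used in [ML] and [P1] to prove exactness. Its cohomology class is the flux, which gives Hitchin's coordinates [Hi] on the moduli space. Absorbing a nonlinearity by means of a Green operator is Kuranishi's device [K], and the improved decay of quadratic terms is exploited in [J1]. The statements of section \ref{sLap} are known, cf. [LM], [CZ], [P1]; we prove them directly so that no part of the Fredholm theory is used tacitly. For this we combine Hardy's inequality with the Lax-Milgram lemma, as for instance in [AGN], and with Agmon's conjugation identity [Ag]. The use of translation-invariant forms and of integration along rays follows [P1], [P2]. What we believe to be new is formula (\ref{Phi}) and the proof built on it.

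\section{Special Lagrangian submanifolds}\label{sSL}

A CY manifold $(N^{2n},J,g,\omega,\Omega)$ is a K\"ahler manifold with a parallel $(n,0)$-form $\Omega=\alpha+i\beta$, normalized so that each tangent space is isomorphic to $\C^n$ with its standard structures.

\begin{definition} An immersion $\phi:\Sigma^n\to N$ of an oriented manifold is ``SL'' if $\phi^*\Omega$ is the volume form of $\phi^*g$.
\end{definition}

By [HL, III.1], a $C^1$ map $\phi$ is a SL immersion iff
\begin{equation}\label{SL}
\phi^*\omega=0,\qquad\phi^*\beta=0,\qquad\phi^*\alpha>0.
\end{equation}
(The last condition forces $\phi$ to be an immersion.) In this case $V\mapsto\nu:=\phi^*(\iota_V\omega)$ is an isometry from the normal bundle to $T^*\Sigma$, and
\begin{equation}\label{star}
\phi^*(\iota_V\Omega)=-i*\nu.
\end{equation}
It suffices to check this for $\R^n\subset\C^n$ and $V=\partial/\partial q^1$, where $p^j+iq^j$ are the coordinates. There $\nu=-dp^1$ and $\phi^*(\iota_V\Omega)=i\,dp^2\wedge\dots\wedge dp^n$.

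\section{Asymptotically conical manifolds and weighted spaces}\label{sAC}

Let $\Sigma$ be the interior of a compact manifold $X$ with boundary $M$, and let $x\geq0$ be a defining function for $M$. On a collar we use coordinates $(x,y)$, with $y$ coordinates on $M$. Components of tensors always refer to the coframe $dx/x^2,\ dy^j/x$. A tensor is ``sc-smooth'' if it is smooth on $\Sigma$ and its components are smooth up to $x=0$. The following definitions are those of [P1].

\begin{definition} A metric on $\Sigma$ is ``AC'' if it has the form
$$g=(1+xa)\frac{dx^2}{x^4}+\frac{h}{x^2},$$
where the function $a$ and the symmetric tensor $h$ are smooth on $X$, and $h$ restricts to a metric $g_M$ on $M$. We call $(M,g_M)$ the ``link''.
\end{definition}

\begin{definition} Let the CY manifold $N$ be the interior of $X'$, with AC metric and with $\omega,\beta$ sc-smooth. A SL immersion $\phi:\Sigma\to N$ is ``AC SL'' if it extends to a smooth immersion $X\to X'$ which maps $\partial X$ into $\partial X'$ and is transverse to $\partial X'$.
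\end{definition}

In this situation $J$ and $\alpha=\beta(J\cdot,\cdot,\dots,\cdot)$ are also sc-smooth. We use $x\circ\phi$ as defining function on $X$; then $\phi^*g$ is AC.

Set $t:=-\log x$, $\Delta:=d^*d$ on functions and $D:=d\oplus d^*$ on 1-forms. An AC metric differs from the cone metric $e^{2t}(dt^2+g_M)$ by $x$ times a sc-smooth tensor. By the Koszul formula, $x^{-1}\nabla$, $x^{-1}D$ and $x^{-2}\Delta$ therefore act on components as polynomials in $\partial_t,\partial_y$ with coefficients smooth on $X$, and at $x=0$ these coefficients are the same as for the cone. On the cone,
\begin{equation}\label{cone}
x^{-2}\Delta=-\partial_t^2-(n-2)\partial_t+\Delta_M.
\end{equation}

Let $W^m_\delta$ be the Hilbert space of tensors $u$, of a given type and locally in $H^m$, such that the components of $x^{-\delta}u$ have all $(t,y)$-derivatives of order $\leq m$ in $L^2(dt\,dy)$. This is the space $x^\delta H^m_b$ of [P1]. It shrinks as $\delta$ increases, and smooth compactly supported tensors are dense in it. Since $dt\,dy$ is comparable to $x^nvol_g$, we have $W^0_{n/2}=L^2$. The operators $\nabla,D$ raise the weight $\delta$ by 1 and $\Delta$ raises it by 2. Their differences from the cone operators raise it by one more.

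We use the following standard local facts. Each is obtained by applying a Euclidean estimate on charts of unit size in $(t,y)$, where the constants are uniform, and summing.

\begin{description}
\item[(E)] (Interior elliptic regularity, [T, ch. 5].) If $u\in W^0_\delta$ and $\Delta u\in W^m_{\delta+2}$, then $u\in W^{m+2}_\delta$. If $\nu\in W^0_\delta$ and $D\nu\in W^m_{\delta+1}$, then $\nu\in W^{m+1}_\delta$. The corresponding norm estimates hold. Here $D$ is viewed as a restriction of the elliptic operator $d+d^*$ on all forms.
\item[(S)] (Sobolev and Moser estimates, [T, ch. 13].) Let $m>n/2$. Then $|u|\leq Cx^\delta\|u\|_{W^m_\delta}$, and multiplication $W^m_\delta\times W^m_\eta\to W^m_{\delta+\eta}$ is bounded. If the components of $A(p,z)$ are smooth for $p\in X$ and $|z|\leq c$, then $z\mapsto A(\cdot,z)-A(\cdot,0)$ is a smooth map from a neighbourhood of $0\in W^m_0$ to $W^m_0$.
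\end{description}
For the last assertion, Moser's estimate gives $\|A(\cdot,z)-A(\cdot,0)\|\leq C\|z\|$ for small $\|z\|$. The same estimate for the $z$-derivatives of $A$, with Taylor's formula, gives differentiability to all orders.

\section{The Laplace operator}\label{sLap}

In this section $(\Sigma,g)$ is any AC manifold. Let $\mathcal H^0_\delta$ and $\mathcal K^1_\delta$ be the kernels of $\Delta$ and $D$ in $W^0_\delta$. By (E) they lie in $W^m_\delta$ for every $m$. Only proposition \ref{green} is needed for the smoothness of the moduli space; the other two compute its dimension.

\subsection{$\Delta$ on functions}

\begin{prop}\label{green} For $0<\mu<n-2$ and $m\geq0$, $\Delta:W^{m+2}_\mu\to W^m_{\mu+2}$ has a bounded inverse $G$.
\end{prop}
Since the spaces are nested, the inverses for different $\mu,m$ agree on common domains.

\medskip
\pf Integrals and $L^2$ norms refer to $vol_g$. Put $\kappa:=(n-2)/2$ and $\gamma:=\kappa-\mu$, and choose $c$ with $|\gamma|<c<\kappa$. Comparison with the cone gives $|dt|^2=(1+O(x))x^2$ and $-\Delta t=(2\kappa+O(x))x^2$. Hence $-\Delta t\geq2c|dt|^2$ on $E:=\{t\geq t_0\}$, for large $t_0$. For $v\in C^\infty_c(\Sigma)$ the field $v^2\nabla t$ points into $E$ along $\partial E$, so the divergence theorem gives
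$$2c\int_Ev^2|dt|^2\leq-\int_Ev^2\Delta t\leq-2\int_Ev\langle dv,dt\rangle.$$
This yields Hardy's inequality
\begin{equation}\label{hardy}
c\,\|v\,dt\|_{L^2(E)}\leq\|dv\|_{L^2}.
\end{equation}
The norm of $W^1_\kappa$ is equivalent to $\|xv\|_{L^2}+\|dv\|_{L^2}$. By (\ref{hardy}) and the Poincar\'e inequality on the compact connected set $\{t\leq t_0+1\}$, it is equivalent to $\|dv\|_{L^2}$ alone.

Let $\rho:=e^{-\gamma\max(t,t_0)}$. This is comparable to $x^\gamma$, and $|d\log\rho|\leq Cx$. Thus multiplication by $\rho$ is an isomorphism $W^1_\mu\to W^1_\kappa$, and
$$B(v,w):=\int_\Sigma\langle d(\rho^{-1}v),d(\rho w)\rangle$$
is a bounded bilinear form on $W^1_\kappa$. It is coercive, because by (\ref{hardy})
$$B(v,v)=\|dv\|^2_{L^2}-\gamma^2\|v\,dt\|^2_{L^2(E)}\geq(1-\gamma^2/c^2)\|dv\|^2_{L^2}.$$
If $f\in W^0_{\mu+2}$ then $x^{-1}\rho f\in L^2$, so $w\mapsto\int\rho fw$ is bounded on $W^1_\kappa$. By the Lax-Milgram lemma there is a unique $u\in W^1_\mu$ with $B(\rho u,w)=\int\rho fw$ for all $w$, and it depends continuously on $f$. This is the weak form of $\Delta u=f$. Now apply (E).\qed

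\begin{prop}\label{functions} For $0<\epsilon<1$, $\dim\mathcal H^0_{\epsilon-1}$ is the number of eigenvalues of $\Delta_M$ in $[0,(1-\epsilon)(n-1-\epsilon))$, counted with multiplicity.
\end{prop}
\pf Proposition \ref{green} applies with $\mu=\epsilon$. Let $\Delta'$ be the Laplacian of a metric equal to the cone metric for large $t$. Then $\Delta-\Delta'$ maps $W^2_{\epsilon-1}$ to $W^0_{\epsilon+2}$, so $u\mapsto u-G\Delta u$ maps the kernel of $\Delta'$ in $W^2_{\epsilon-1}$ to that of $\Delta$. It is injective, since $\Delta'$ has no kernel in $W^2_\epsilon$. By symmetry the two kernels have the same dimension, and we may assume $\Delta=\Delta'$.

Let $f_j$ be an orthonormal basis of eigenfunctions of $\Delta_M$, and write the eigenvalues as $a_j(a_j+n-2)$ with $a_j\geq0$. By (\ref{cone}), for large $t$ the $j$-th Fourier coefficient of $u\in\mathcal H^0_{\epsilon-1}$ is
$$b_je^{a_jt}+c_je^{-(n-2+a_j)t},$$
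and the weight forces $b_j=0$ whenever $a_j\geq1-\epsilon$. We claim that $u\mapsto(b_j)_{a_j<1-\epsilon}$ is bijective. If all $b_j$ vanish, Parseval's identity gives $\|u(t,\cdot)\|_{L^2(M)}=O(e^{-(n-2)t})$, so $u\in W^0_\epsilon$ and $u=0$. Conversely, given the $b_j$, take a smooth $w$ equal to $\sum b_je^{a_jt}f_j$ for large $t$. Then $w-G\Delta w$ is harmonic, and it has the prescribed coefficients because $G\Delta w$ decays.\qed

\subsection{$D$ on 1-forms}

\begin{prop}\label{forms}\
\begin{enumerate}
\item For $0<\epsilon<1$ the sequence $0\to\R\to\mathcal H^0_{\epsilon-1}\stackrel{d}{\to}\mathcal K^1_\epsilon\to H^1(\Sigma)\to0$ is exact.
\item For $1<\delta<n-1$, $\mathcal K^1_\delta\simeq H^1_c(\Sigma)$.
\end{enumerate}
\end{prop}
\pf If $\nu\in W^0_\delta$, then $e^{(\delta-1)t}\nu(\partial_t)\in L^2(dt\,dy)$. Convolving in $t$ with the function $e^{(\delta-1)t}$, restricted to the half-line on which it is integrable, we find that on $\{t\geq t_0\}$
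\begin{equation}\label{rays}
\int_{t_0}^t\nu(\partial_t)\in W^0_{\delta-1}\ \text{ if }\delta<1,\qquad
\int_t^\infty\nu(\partial_t)\in W^0_{\delta-1}\ \text{ if }\delta>1.
\end{equation}

(1) If $du\in\mathcal K^1_\epsilon$, then $u$ is harmonic and lies in $W^0_{\epsilon-1}$ by (\ref{rays}). It remains to prove that the last map is onto. By Hodge theory on the compact link, each class in $H^1(\Sigma)$ contains a form $\theta$ which, for large $t$, is the pull-back of a harmonic form on $M$. Its components are $x$ times functions of $y$, so $\theta\in W^1_\epsilon$. For large $t$ it is coclosed in the cone metric, so $d^*\theta\in W^0_{\epsilon+2}$. Hence $\theta-dGd^*\theta$ lies in $\mathcal K^1_\epsilon$ and represents the class.

(2) For $\theta$ closed and compactly supported, $\theta-dGd^*\theta\in\mathcal K^1_\delta$ by proposition \ref{green} with $\mu=\delta-1$. This form vanishes iff $\theta=du$ for some $u\in W^2_{\delta-1}$. Such a $u$ decays and is locally constant near infinity, so it has compact support. We thus have a well-defined injection $H^1_c(\Sigma)\to\mathcal K^1_\delta$.

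Given $\nu\in\mathcal K^1_\delta$, choose a smooth $u$ equal to $-\int_t^\infty\nu(\partial_t)$ for large $t$. By (S), the functions $\nu(\partial_t)$, $\nu(\partial_{y^j})$ and their derivatives are $O(x^{\delta-1})$. Differentiating under the integral and using $d\nu=0$, we see that $\theta:=\nu-du$ has compact support. By (\ref{rays}) and (E), $u\in W^2_{\delta-1}$. Therefore $\theta-dGd^*\theta=\theta+dG\Delta u=\nu$.\qed

\section{Normal deformations of asymptotically conical submanifolds}\label{sDef}

Fix an AC SL immersion $\phi$; all operators on $\Sigma$ refer to $\phi^*g$. If $\nu$ corresponds to the normal field $V$, we write $\phi_\nu:=\exp V\circ\phi$ and define the 1-form
$$\sigma(\nu):=\int_0^1\omega\big(\partial_s\phi_{s\nu},\,d\phi_{s\nu}(\cdot)\big)\,ds.$$
Since $d\omega=0$ and $\phi^*\omega=0$, the homotopy formula gives, for smooth $\nu$,
\begin{equation}\label{homotopy}
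d\sigma(\nu)=\phi_\nu^*\omega.
\end{equation}

\begin{lemma}\label{taylor} There are $c>0$ and a family of bilinear maps $A(p,z)$, with components smooth for $p\in X$ and $|z|\leq c$, with the following property. If $\nu$ is $C^1$ and $z:=(x\nu,\nabla\nu)$ satisfies $|z|\leq c$, then
$$\big(x\sigma(\nu),\ \phi_\nu^*\omega,\ *\phi_\nu^*\Omega\big)=\big(x\nu,\ d\nu,\ 1+i\,d^*\nu\big)+A(\cdot,z)(z,z).$$
\end{lemma}
\pf At $p\in\Sigma$ the left side is a smooth function $P(p,z)$ of $z=z(p)$, since it depends only on the 1-jet of $\nu$. Its value at $\nu=0$ is $(0,0,1)$. By Cartan's formula and (\ref{star}), its linear part is $(x\nu,d\nu,-i*d*\nu)=(x\nu,d\nu,i\,d^*\nu)$. By Taylor's formula and the compactness of $X$, it is enough to show that $P$ is smooth up to $x=0$, locally and for small $z$.

In collar coordinates, $\phi(x,y)=(x,\psi(x,y))$. For $\lambda>0$, substitute $x=\lambda\xi$ on both $X$ and $X'$, with $\frac12<\xi<2$, and replace
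$$(g,\omega,\Omega,\nu)\quad\text{by}\quad(\lambda^2g,\lambda^2\omega,\lambda^n\Omega,\lambda^2\nu).$$
This leaves $V$, $\nabla$ and $\exp$ unchanged, and multiplies $\sigma$ by $\lambda^2$. The new coframe $d\xi/\xi^2,\ dy^j/\xi$ is $\lambda$ times the old one. So if we use this coframe, and $\xi$ in place of $x$, the components of $z$ and of $P$ are unchanged. In other words, $P((\lambda,y),z)$ is the corresponding function for the rescaled data, evaluated at $((1,y),z)$.

The rescaled tensors $g,\omega,\Omega$ have the old components, evaluated at $x=\lambda\xi$, and the immersion is $(\xi,y)\mapsto(\xi,\psi(\lambda\xi,y))$. All these data are smooth down to $\lambda=0$, where we still have a Riemannian metric and a Lagrangian immersion. Short geodesics depend smoothly on their initial conditions and on the parameter $\lambda$. Hence $P((\lambda,y),z)$ is smooth for $\lambda\geq0$ and small $z$.\qed

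We denote the nonlinear remainders by
$$S(\nu):=\sigma(\nu)-\nu,\qquad T(\nu):=*\phi_\nu^*\beta-d^*\nu.$$

\begin{corollary}\label{remainder} Let $k>\frac n2+1$ and $\epsilon>0$. On a small ball $U$ about $0\in W^k_\epsilon$, equation (\ref{homotopy}) holds and $\phi_\nu^*\alpha>0$. For each $\delta\geq\epsilon$,
$$(xS,\ dS,\ T):U\cap W^k_\delta\longrightarrow W^{k-1}_{2\delta+2}$$
is a smooth map, whose value and derivative at $0$ vanish.
\end{corollary}
\pf The linear map $\nu\mapsto z$ is bounded from $W^k_\delta$ to $W^{k-1}_{\delta+1}\subseteq W^{k-1}_0$. By (S), $\sup|z|$ is small on $U$, so $*\phi_\nu^*\alpha=1+O(|z|^2)>0$. Again by (S), $A(\cdot,z)$ is the sum of a fixed sc-smooth tensor and an element of $W^{k-1}_0$ depending smoothly on $\nu\in U$. Thus $\nu\mapsto A(\cdot,z)(z,z)$ is smooth into $W^{k-1}_{2\delta+2}$ and vanishes to second order at $0$. Equation (\ref{homotopy}) now extends to $U$ by density. It gives $dS=\phi_\nu^*\omega-d\nu$, so $xS$, $dS$ and $T$ are all components of $A(\cdot,z)(z,z)$.\qed

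\section{The moduli space of asymptotically conical SL submanifolds}\label{sMain}

For a fixed integer $k$ and a weight $\delta$, set
$$\Def^\delta:=\{\nu\in W^k_\delta:\ \phi_\nu\text{ is a SL immersion}\}.$$
The main theorem of [P1] (theorem 2 of the arXiv version) is the following statement, for large $k$ and small $\epsilon$.

\begin{theorem}\label{main} Let $\phi:\Sigma\to N$ be AC SL, $k>\frac n2+1$ and $0<\epsilon<1$. Near the origin, $\Def^\epsilon$ is a smooth submanifold of $W^k_\epsilon$. Its tangent space at the origin is $\mathcal K^1_\epsilon$, and its dimension is
$$\dim\mathcal K^1_\epsilon=\dim H^1(\Sigma)+\dim\mathcal H^0_{\epsilon-1}-1.$$
The term $\dim\mathcal H^0_{\epsilon-1}$ is finite and is determined by the spectrum of the link.
\end{theorem}
\pf On the ball $U$ of corollary \ref{remainder}, define
\begin{equation}\label{Phi}
\Phi(\nu):=\sigma(\nu)+dG\big(*\phi_\nu^*\beta-d^*\sigma(\nu)\big).
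\end{equation}
The linear terms in the argument of $G$ cancel, leaving $T-d^*S\in W^{k-2}_{2\epsilon+2}\subseteq W^{k-2}_{\epsilon+2}$. So $\Phi$ is well defined, by proposition \ref{green} with $\mu=\epsilon$, and
$$\Phi=\mathrm{id}+Q,\qquad Q:=S+dG(T-d^*S).$$

\begin{step} For $\nu\in U$, $\phi_\nu$ is SL iff $D\Phi(\nu)=0$.
\end{step}
By (\ref{homotopy}) and $d^*dG=\mathrm{id}$,
$$d\,\Phi(\nu)=\phi_\nu^*\omega,\qquad d^*\Phi(\nu)=*\phi_\nu^*\beta.$$
Since $\phi_\nu^*\alpha>0$, the claim follows from (\ref{SL}).

\begin{step} $\Phi$ is a diffeomorphism between neighbourhoods of $0$ in $W^k_\epsilon$.
\end{step}
By corollary \ref{remainder} and proposition \ref{green}, $Q$ is smooth as a map into $W^{k-1}_\epsilon$. This is one derivative short. However, $DQ=(dS,T)$ is smooth as a map into $W^{k-1}_{\epsilon+1}$, by the same corollary. By (E), $Q$ takes values in $W^k_\epsilon$, and $\theta\mapsto(\theta,D\theta)$ embeds $W^k_\epsilon$ as a closed subspace of $W^{k-1}_\epsilon\times W^{k-1}_{\epsilon+1}$. Hence $Q$ is smooth into $W^k_\epsilon$. Its value and derivative at $0$ vanish, so the inverse function theorem applies to $\Phi=\mathrm{id}+Q$.

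\medskip
After shrinking $U$, $\Phi$ is therefore a chart which carries $\Def^\epsilon\cap U$ onto $\mathcal K^1_\epsilon\cap\Phi(U)$. Propositions \ref{functions} and \ref{forms}(1) give the dimension.\qed

\noindent\textbf{Remarks:}
\begin{enumerate}
\item No weight in $(0,1)$ has to be excluded. The operator $\Delta$ on $W^{k+1}_{\epsilon-1}$ may fail to have closed range, but we only invert it on decaying functions.
\item In $\C^n$, [M] and [P2] also allow normal fields with sublinear growth. These lie outside the theorem of [P1], and we do not treat them.
\end{enumerate}

The same chart describes the deformations with faster decay. The case $\delta=n/2$ below is the $L^2$ theorem of [P1], stated there for $\C^n$ and for ambient spaces with sufficiently fast curvature decay. That restriction is not needed, because lemma \ref{taylor} places the whole effect of the curvature in the quadratic term.

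\begin{theorem} In the setting of theorem \ref{main}, let $1<\delta<n-1$. Near the origin, $\Def^\delta$ is a smooth submanifold of $\Def^\epsilon$, of dimension $\dim\mathcal K^1_\delta=\dim H^1_c(\Sigma)$.
\end{theorem}
\pf Let $\nu\in U\cap W^k_\eta$ with $\eta\geq\epsilon$, and set $\eta':=\min(2\eta+1,\delta)\in(1,n-1)$. By corollary \ref{remainder}, $S\in W^{k-1}_{\eta'}$ and $dS,T\in W^{k-1}_{\eta'+1}$. Proposition \ref{green} with $\mu=\eta'-1$, followed by (E), gives $Q(\nu)\in W^k_{\eta'}$.

Taking $\eta=\delta$, we see that $\nu\in W^k_\delta$ implies $\Phi(\nu)\in W^k_\delta$. Conversely, if $\Phi(\nu)\in W^k_\delta$, the identity $\nu=\Phi(\nu)-Q(\nu)$ improves the weight of $\nu$ from $\eta$ to $\eta'$; starting from $\epsilon$, we reach $\delta$ in finitely many steps. Thus $\Phi$ carries $\Def^\delta\cap U$ onto $\mathcal K^1_\delta\cap\Phi(U)$. Since $\mathcal K^1_\delta$ is a linear subspace of $\mathcal K^1_\epsilon$, proposition \ref{forms}(2) completes the proof.\qed

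\section*{Bibliography}
\begin{description}
\item[\mbox{[Ag]}] Agmon, S., Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton Univ. Press, 1982
\item[\mbox{[AGN]}] Ammann, B., Gro{\ss}e, N. and Nistor, V., Analysis and boundary value problems on singular domains: an approach via bounded geometry, arXiv:1812.09898
\item[\mbox{[CZ]}] Christiansen, T. and Zworski, M., Harmonic functions of polynomial growth on certain complete manifolds, Geom. Funct. Anal., 6 (1996), pp. 619-627
\item[\mbox{[HL]}] Harvey, R. and Lawson, H.B., Calibrated geometries, Acta Math., 148 (1982), pp. 47-157
\item[\mbox{[Hi]}] Hitchin, N., The moduli space of special Lagrangian submanifolds, Ann. Scuola Norm. Sup. Pisa (4), 25 (1997), pp. 503-515
\item[\mbox{[J1]}] Joyce, D., Special Lagrangian submanifolds with isolated conical singularities. I. Regularity, arXiv:math/0211294
\item[\mbox{[J2]}] Joyce, D., Special Lagrangian submanifolds with isolated conical singularities. II. Moduli spaces, arXiv:math/0211295
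\item[\mbox{[K]}] Kuranishi, M., New proof for the existence of locally complete families of complex structures, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, pp. 142-154
\item[\mbox{[LM]}] Lockhart, R. and McOwen, R., Elliptic differential operators on noncompact manifolds, Ann. Scuola Norm. Sup. Pisa (4), 12 (1985), pp. 409-447
\item[\mbox{[M]}] Marshall, S., Deformations of special Lagrangian submanifolds, D.Phil. thesis, Oxford, 2002
\item[\mbox{[ML]}] McLean, R., Deformations of calibrated submanifolds, Comm. Anal. Geom., 6 (1998), pp. 705-747
\item[\mbox{[Me]}] Melrose, R., The Atiyah-Patodi-Singer Index Theorem, A.K. Peters, 1993
\item[\mbox{[P1]}] Pacini, T., Deformations of asymptotically conical special Lagrangian submanifolds, Pacific J. Math., 215 (2004), pp. 151-181; arXiv:math/0207144
\item[\mbox{[P2]}] Pacini, T., Special Lagrangian conifolds, I: Moduli spaces, arXiv:1002.1222; extended version, arXiv:1211.2800
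\item[\mbox{[T]}] Taylor, M., Partial Differential Equations, vols. I and III, Springer, 1996
\end{description}
\end{document}
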